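# Integrable metric deformations of massive field theories and the rigidity of $T\bar T$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which auxiliary metric deformations of two-dimensional massive field theories preserve classical integrability. The gravitational potential is assumed to be analytic at the vacuum, and it may break Lorentz invariance. If the integrable seed has two different masses or a non-zero three-point amplitude, the only such deformation is $T\bar T$. This covers every affine Toda theory except sinh-Gordon, and no ansatz for the deformed Lax connection is needed. For sinh-Gordon there are exactly two five-parameter families of deformations without particle production, which we construct together with their Lax connections. Finally, we show that for conformal seeds every metric deformation is a field-dependent coordinate transformation with a local Jacobian.

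## 1 Introduction

The $T\bar T$ deformation [2] preserves integrability for both conformal and massive seeds. Classically, it acts as a field-dependent change of coordinates [3], which carries Lax connections from the seed to the deformed theory [4]. The change of coordinates can be obtained by coupling the seed to an auxiliary zweibein with a massive gravity potential [5].

For conformal sigma models, $T\bar T$ is one of infinitely many integrable stress-tensor deformations. These include root-$T\bar T$ [6] and the auxiliary field sigma models [7], recently extended to $\mathcal E$-models [8]. Building on [9], Baglioni, Bielli, Shah and Tartaglino-Mazzucchelli [1] identified such deformations with auxiliary metric couplings. They showed that an arbitrary potential preserves Lax integrability, provided that the seed has a Lax connection on every curved worldsheet. They also showed that, for Lorentz-invariant potentials and a fixed choice of Weyl factor, only $T\bar T$ is a change of coordinates.

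This sufficient condition does not decide the massive case. It was suggested in [1] that, for seeds such as sinh-Gordon, every potential other than $T\bar T$ might break integrability. Here we obtain necessary and sufficient conditions. They prove this suggestion for a large class of seeds and disprove it for sinh-Gordon itself.

Our main tool is the absence of particle production at tree level. This has long been used to single out Toda potentials [10], and it was applied to $T\bar T$-deformed scalars in [11]. A different uniqueness property of $T\bar T$, based on modular invariance of deformed CFT spectra, was found in [12].

In section 2 we bring all metric deformations to a normal form, labelled by a function $F$ of the three components of the stress tensor. In section 3 we show that a non-degenerate Lax connection, or a single higher-spin current, forces production and reflection amplitudes to vanish.

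Section 4 contains the rigidity theorem. If an integrable seed has two different masses or a non-zero three-point amplitude, then the deformed theory is integrable if and only if the deformation is $T\bar T$.

In section 5 we treat sinh-Gordon, the only affine Toda theory left out by this theorem. A deformation without particle production exists precisely when the $T_{++}^2$ or the $T_{--}^2$ coupling vanishes, and it is then fixed by five parameters. These families contain the short pulse and single-cycle pulse equations as special cases.

In section 6 we return to conformal seeds and remove the curved-worldsheet hypothesis of [1]. The appendices contain some kinematics and a convergence proof.

## 2 Auxiliary metric deformations of massive theories

We consider seeds of the form
$$
\mathcal L_0=\tfrac12(G_{ij}+B_{ij})\,\partial_+\phi^i\partial_-\phi^j-V(\phi),\qquad V=\tfrac12\sum_iM_i^2\phi_i^2+O(\phi^3).\tag{2.1}
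$$
The couplings are analytic, with $G_{ij}(0)=\delta_{ij}$, $B_{ij}(0)=0$ and all $M_i>0$. The symbol $O(\phi^n)$ counts fields, with or without derivatives. The equations of motion (EOM) of the seed and of its deformations take the form
$$E:=-\delta S/\delta\phi=(\partial_+\partial_-+M^2)\phi+O(\phi^2)=0 .$$

Following [1], we write the auxiliary zweibein as $e^\pm=\Omega(d\sigma^\pm+\mathfrak m_\mp d\sigma^\mp)$, up to a local Lorentz rotation which drops out of the matter action. With $\tilde\mu=\mathfrak m_+\mathfrak m_-$ and $w=\det e$, minimal coupling gives $\mathcal L_0[e]=K-wV$, where
$$
K=\frac{(1+\tilde\mu)G(\partial_+\phi,\partial_-\phi)-\mathfrak m_-G(\partial_+\phi,\partial_+\phi)-\mathfrak m_+G(\partial_-\phi,\partial_-\phi)}{2(1-\tilde\mu)}+\tfrac12B(\partial_+\phi,\partial_-\phi).\tag{2.2}
$$

### 2.1 A normal form

By a metric deformation we mean a Lagrangian
$$
\mathcal L=\operatorname*{ext}_y\big[\mathcal L_0[e(y)]+U(y)\big].\tag{2.3}
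$$
Here $y$ is a finite set of auxiliary fields, $e$ and $U$ are analytic, and $U$ has a non-degenerate critical point at $y=0$. The action of [1,5] is the case in which $y$ is the zweibein itself. A constant linear change of coordinates and a constant shift set $e(0)=1$ and $U(0)=0$. All statements below are made with this normalisation.

Matter couples only to $u=(\mathfrak m_-,\mathfrak m_+,w-1)$. We impose $u=u(y)$ with Lagrange multipliers $t=(t_+,t_-,\theta)$ and eliminate $y$. This produces the analytic function
$$F(t)=\operatorname*{ext}_y\,[U-t\cdot u(y)]=O(t^2).$$
The EOM of $w$ sets $\theta=V$, and we are left with
$$
\mathcal L_F=\operatorname*{ext}_{\mathfrak m_\pm,t_\pm}\big[K-V+\mathfrak m_-t_++\mathfrak m_+t_-+F(t_+,t_-,V)\big].\tag{2.4}
$$
Conversely, every analytic $F=O(t^2)$ arises in this way, and $F=0$ is the seed. We write the quadratic part of $F$ as
$$
F_2=c_1t_+^2+c_2t_-^2+c_3t_+\theta+c_4t_-\theta+c_5t_+t_-+c_6\theta^2.\tag{2.5}
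$$

By the implicit function theorem, $\mathcal L_F$ is analytic in $\phi$ and $\partial_\pm\phi$. At the extremum, $\mathfrak m_\pm=O(\phi^2)$ and $t=T+O(\phi^3)$, where
$$
T=\tfrac12\Big(|\partial_+\phi|^2,\ |\partial_-\phi|^2,\ \sum_iM_i^2\phi_i^2\Big).
$$
Suppose that the lowest term of $F-F'$ is a homogeneous polynomial $P$ of degree $k$. When (2.4) is differentiated along the segment from $F'$ to $F$, only the explicit dependence on $F$ contributes. Hence
$$
\mathcal L_F-\mathcal L_{F'}=P(T)+O(\phi^{2k+1}).\tag{2.6}
$$

### 2.2 $T\bar T$ as a change of coordinates

We recall the known construction [3–5]. The $T\bar T$ deformation of a first-order Lagrangian $\mathcal L$ is
$$
\mathcal L^\lambda=\operatorname*{ext}_{\tilde e}\Big[\det\tilde e\;\mathcal L(\phi,\tilde e^{-1}\partial\phi)+\lambda^{-1}\det(\tilde e-1)\Big].\tag{2.7}
$$
Applied to (2.3), this gives another Lagrangian of the form (2.3), and it shifts $F_2$ by $\lambda(t_+t_--\theta^2)$. We write $F_\lambda$ for the potential obtained from the seed, with $F_0=0$.

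By the EOM of $\tilde e$, the canonical stress tensor of (2.7) is the cofactor matrix of $\tilde e-1$, divided by $\lambda$. Its conservation therefore says that $\tilde e^\pm=dX^\pm$ on-shell, and $\phi$ solves the undeformed EOM in the coordinates $X^\pm$. Flat connections and conserved currents are thus pulled back by $d\sigma\to\tilde e$ and $\partial\to\tilde e^{-1}\partial$. Since $\tilde e=1+O(\phi^2)$, this does not change the linear part of a connection, or the quadratic part of a current without constant term.

## 3 Integrability and tree amplitudes

A plane wave $v\,e^{ip\cdot\sigma}$ of mass $M$ has momentum $(p_+,p_-)=M(x,1/x)$ with $x\in\mathbb C^*$. Its polarisation $v$ lies in the corresponding eigenspace of the mass matrix. We write $p^2=p_+p_-$.

Tree amplitudes are generated by multi-wave solutions [13]. Take commuting parameters with $\epsilon_j^2=0$ and expand
$$
\Phi=\sum_I\epsilon_I\Phi_Ie^{ip_I\cdot\sigma},\qquad \epsilon_I=\prod_{j\in I}\epsilon_j,\qquad p_I=\sum_{j\in I}p_j,\qquad \Phi_{\{j\}}=v_j .
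$$
The EOM become $(M^2-p_I^2)\Phi_I=-J_I$, where $J_I$ is built from the $\Phi_{I'}$ with $I'\subsetneq I$. For $n$ momenta adding up to zero, the sum of tree graphs is $\mathcal A_n=-v_n\cdot J_{\{1,\dots,n-1\}}$. Any other leg could be singled out in place of the last one.

We use two kinds of kinematics:

- **Production:** $n\ge5$ legs of equal mass, with $x$ in $Z_n=\{\sum x_j=\sum x_j^{-1}=0\}$.
- **Reflection:** four legs of masses $M,M,M',M'$ with $M\ne M'$, on the branch $Z_{\rm refl}$ where $p_1+p_2\neq0$ generically. On this branch $x_1x_2=x_3x_4$.

We call a theory **elastic** if these amplitudes vanish identically, as rational functions, for all polarisations.

### 3.1 Lax connections and higher-spin currents

A Lax connection is a family of matrix-valued one-forms $\mathfrak L(z)$ which are flat on-shell. We take them to be analytic at the vacuum in $\phi$ and finitely many derivatives. Let $\mathfrak L^{(0)}$ be the constant vacuum value. On perturbations of momentum $p$, the vacuum covariant derivative acts as $d_p=(ip+\operatorname{ad}\mathfrak L^{(0)})\wedge$.

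Since the EOM can be solved for the second time derivative, the curvature is a combination of $E$ and its derivatives. Let $C(z,p)$ be the vacuum value of the operator acting on $E$, at momentum $p$.

We call the connection **non-degenerate** if the following holds for every mass $M$ and all but finitely many $p$ with $p^2=M^2$:

> The only polarisation $v$ of mass $M$ such that $C(z,p)v\in\operatorname{im}d_p$ for all $z$ is $v=0$.

This is a condition on Marvan's characteristic element [14]. It says that flatness detects a resonant source in the linearised EOM, and it excludes fake Lax pairs.

For a local analytic conserved current $j$, integration by parts gives $dj=\chi\cdot E\,d\sigma^+\wedge d\sigma^-$. The constant term of $\chi$ vanishes because the fields are massive. Its linear part acts on plane waves as a matrix Laurent polynomial $\chi(x)$ which preserves the mass eigenspaces. We call $j$ a **higher-spin current** if the highest power is $x^s$ with $s\geq2$, and its coefficient is invertible.

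A theory is called **integrable** if it has a non-degenerate Lax connection or a higher-spin current. By section 2.2, $T\bar T$ preserves both properties.

**Lemma 1.** *An integrable theory is elastic.*

*Proof.* Suppose first that there is a non-degenerate Lax connection. Fix a generic $p_n$, and choose finitely many values of $z$ which already detect every polarisation at momentum $-p_n$.

For each of them, $d_p$-closed one-forms are exact unless $-ip$ is one of the finitely many joint eigenvalues of the commuting operators $\operatorname{ad}\mathfrak L^{(0)}_\pm$. By appendix A, for generic kinematics with this $p_n$, no proper subset of the first $n-1$ waves has such a momentum, and all propagators are finite.

We can then solve the EOM at all orders in $\epsilon_1,\dots,\epsilon_{n-1}$, except for the resonant part $J$ of the top-order source. Here $J$ is the component with the mass of leg $n$, so that $\mathcal A_n=-v_n\cdot J$. The curvature on this configuration is
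$$\epsilon_1\cdots\epsilon_{n-1}\,C(z,-p_n)J\,e^{-ip_n\cdot\sigma}.$$

All lower-order terms of the connection can be gauged away, by induction on $|I|$. Indeed, at each step the lowest remaining term is $d_{p_I}$-closed and therefore exact. These gauge transformations do not change the top-order curvature, which is now in the image of $d_{-p_n}$. Non-degeneracy gives $J=0$.

For a higher-spin current we use the standard Ward identity [15]. Evaluate $dj=\chi\cdot E$ on the multi-wave field of all $n$ legs, truncated to $|I|\le n-2$. The coefficient of $\epsilon_1\cdots\epsilon_n$ in $dj$ vanishes, since the total momentum is zero. Therefore
$$
\sum_{j=1}^n\mathcal A_n\big(v_1,\dots,\chi(x_j)v_j,\dots,v_n\big)=0 .
$$
Under a large common rescaling of the $x_j$, the leading eigenvalues of the operator acting on $\mathcal A_n$ are $\sum_j\kappa_jx_j^s$, with all $\kappa_j\ne0$. By appendix A these do not vanish identically. The operator is thus generically invertible, and $\mathcal A_n=0$. ∎

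### 3.2 Example: affine Toda theories

Let $V=\sum_{j=0}^rn_j(e^{\alpha_j\cdot\phi}-1)$, where $\alpha_j$ are the simple roots of a twisted or untwisted affine algebra and $\sum n_j\alpha_j=0$. Take a finite-dimensional representation with linearly independent Cartan generators and
$$[H,E_j]=\alpha_jE_j,\qquad [E_j,E_k^\dagger]=\delta_{jk}\,\alpha_j\cdot H .$$
The standard Lax connection [16],
$$
\mathfrak L_+=\tfrac12\partial_+\phi\cdot H+z\sum_j\sqrt{n_j}\,e^{\alpha_j\cdot\phi/2}E_j,\qquad
\mathfrak L_-=-\tfrac12\partial_-\phi\cdot H-z^{-1}\sum_j\sqrt{n_j}\,e^{\alpha_j\cdot\phi/2}E_j^\dagger,
$$
has curvature $-E\cdot H$.

The matrix $\mathsf E=\sum\sqrt{n_j}E_j$ is normal, and $\operatorname{ad}\mathsf E^\dagger\operatorname{ad}\mathsf E$ acts on the Cartan subalgebra as the squared mass matrix. For a polarisation $v\ne0$ of mass $M$, the element $v\cdot H$ therefore has a component in an eigenspace of $\operatorname{ad}\mathsf E$ whose eigenvalue $\kappa$ satisfies $|\kappa|=M$. At $z=-ip_+/\kappa$, both components of $d_p$ vanish on this eigenspace. Hence $v\cdot H\notin\operatorname{im}d_p$, and the connection is non-degenerate.

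## 4 Rigidity of $T\bar T$

**Theorem 1.** *Suppose that the seed (2.1) is integrable, and that it has two different masses or a non-zero three-point amplitude. Then the following are equivalent:*

1. *$\mathcal L_F$ is integrable;*
2. *$\mathcal L_F$ is elastic;*
3. *$F=F_\lambda$ for some $\lambda$.*

Section 2.2 gives $3\Rightarrow1$ and Lemma 1 gives $1\Rightarrow2$. In particular, $F_\lambda$ is elastic. To prove $2\Rightarrow3$, we first reduce the problem to the six coefficients in (2.5).

### 4.1 The quadratic part determines the potential

**Lemma 2.** *For any seed (2.1), two elastic deformations with the same $F_2$ coincide.*

*Proof.* Otherwise $F-F'$ starts with a polynomial $P\ne0$ of degree $k\geq3$. By (2.6), the amplitudes with $n=2k$ legs differ by the contact vertex $P(T)$. Polarise all legs along a single field. The vertex is then a non-zero combination of the monomials $(\partial_+\phi)^a(\partial_-\phi)^b\phi^{n-a-b}$, with $a$ and $b$ even.

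The amplitude of such a monomial is a non-zero multiple of
$$m_{ab}=\sum_{A,B}\ \prod_{i\in A}x_i\prod_{j\in B}x_j^{-1},$$
summed over disjoint subsets of sizes $a$ and $b$. Let $\mathsf e_k$ be the elementary symmetric polynomials in the $x_j$. If we drop the disjointness condition and sort by the size of the overlap, we find
$$
\frac{\mathsf e_a\mathsf e_{n-b}}{\mathsf e_n}=\sum_{j\ge0}\binom{n-a-b+2j}{j}\,m_{a-j,b-j}.
$$
Thus $m_{ab}$ equals $\mathsf e_a\mathsf e_{n-b}/\mathsf e_n$ plus similar terms with smaller $a+b$.

On $Z_n$ we have $\mathsf e_1=\mathsf e_{n-1}=0$, while $\mathsf e_2,\dots,\mathsf e_{n-2},\mathsf e_n$ are independent variables. Since $a\le n-b$, different pairs $(a,b)$ give different products $\mathsf e_a\mathsf e_{n-b}$, and these are non-zero for even $a$ and $b$. A monomial of $P$ with maximal $a+b$ therefore cannot be cancelled. This contradicts elasticity. ∎

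Now let $F$ be elastic, and set $\lambda=c_5$ and $P=F_2-\lambda(t_+t_--\theta^2)$. It remains to prove that $P=0$.

For two waves of mass $M$, the coefficient of $\epsilon_1\epsilon_2$ in $T$ is
$$M^2(v_1\cdot v_2)\,\mathsf n(x_1x_2),\qquad \mathsf n(y)=(-y,-y^{-1},1).$$
For waves of different masses it is zero. Define
$$
\rho(y)=P(\mathsf n(y))=c_1y^2+c_2y^{-2}-c_3y-c_4y^{-1}+c_6+\lambda .\tag{4.1}
$$
Then $P=0$ if and only if $\rho\equiv0$.

### 4.2 Seeds with two different masses

Take unit polarisations $v_1=v_2$ of mass $M$ and $v_3=v_4$ of mass $M'$. Only the pairing $(12)(34)$ contributes to the vertex $P(T)$. Using $x_1x_2=x_3x_4$ on $Z_{\rm refl}$, we obtain
$$
\mathcal A_4^F-\mathcal A_4^{F_\lambda}=2M^2M'^2\rho(x_1x_2).
$$
Both theories are elastic, so $\rho\equiv0$.

### 4.3 Seeds with equal masses and a cubic coupling

Set the common mass to one. Three-point kinematics are $y(1,\omega,\omega^2)$, with $\omega=e^{2\pi i/3}$ and $y$ arbitrary. Choose real unit polarisations $v,v_4,v_5$ with $\mathcal A_3(v,v_4,v_5)\neq0$, and consider five legs with $v_1=v_2=v_3=v$.

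The difference $\mathcal A_5^F-\mathcal A_5^{F_\lambda}$ consists of a contact term and of graphs with one vertex $P(T)$ and one cubic vertex of the seed. We show that it has a pole unless $P=0$.

Take $x_1=\xi$ and $x_2=-\xi(1+\delta)$, and keep $x_3x_4x_5=y^3$ fixed. Momentum conservation determines $x_3,x_4,x_5$ as the roots of a cubic. They are analytic in $\delta$ and tend to $y,\omega y,\omega^2y$. For generic $\xi/y$, the only propagators that diverge as $\delta\to0$ are those with
$$
(p_k+p_l)^2-1=\delta\Big(\frac{x_j}{\xi}-\frac{\xi}{x_j}\Big)+O(\delta^2),\qquad\{j,k,l\}=\{3,4,5\}.
$$
The coefficient of $1/\delta$ in the amplitude is therefore
$$
\sum_{j=3}^5\frac{N_j(\xi)}{x_j/\xi-\xi/x_j}.\tag{4.2}
$$
Here $N_j$ is the vertex $P(T)$ evaluated on legs $1,2,j$ and on a fourth leg with momentum $-p_j$ and polarisation $J_{\{k,l\}}$. It is a Laurent polynomial in $\xi$.

Only the term $j=3$ can be singular at $\xi=y$. There the four legs have parameters $(y,-y,y,-y)$, and summing over the three pairings gives
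$$
N_3(y)=-2\,\mathcal A_3(v,v_4,v_5)\,\big[\rho(y^2)+2\rho(-y^2)\big].
$$
Elasticity requires (4.2) to vanish, so the bracket is zero for all $y$. It is obtained from $\rho(y^2)$ by multiplying each coefficient by $3$ or $-1$. Hence $\rho\equiv0$, which completes the proof of Theorem 1. ∎

**Affine Toda theories.** The cubic coupling is $\sum_jn_j(\alpha_j\cdot v)^3$, where the numbers $\alpha_j\cdot v$ are subject only to $\sum n_j\,\alpha_j\cdot v=0$. This cubic form is non-zero for $r\ge2$. For $r=1$ it vanishes only if $n_0=n_1$, which is sinh-Gordon. Therefore *$T\bar T$ is the only integrable metric deformation of every affine Toda theory other than sinh-Gordon*, including the Bullough–Dodd model.

## 5 Integrable deformations of sinh-Gordon

Consider one field with $G=1$, $M=1$ and an even potential, so that $V=h(\phi^2/2)$ with $h$ analytic and invertible. The replacement
$$F\to F(t_+,t_-,h(\theta))+\theta-h(\theta)$$
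identifies the deformations of this seed with those of the free massive field. In (2.5) it only shifts $c_6$. We may therefore take $V=\phi^2/2$.

**Theorem 2.** *An elastic deformation with given $c_1,\dots,c_6$ exists if and only if $c_1c_2=0$. It is then unique. Up to $T\bar T$ and $\sigma^+\leftrightarrow\sigma^-$, it is given by (5.1)–(5.4), and it has the Lax connection (5.10).*

Uniqueness is Lemma 2. Since $T\bar T$ shifts $c_5$ freely, it suffices to construct the models with $c_2=c_5=0$ and to exclude $c_1c_2\neq0$. We write $\kappa=c_4$.

### 5.1 The Lagrangian

Let $k=\partial_-\phi$ and consider
$$
\mathcal L=\tfrac12ak+\ell(a,\phi),\qquad a=\partial_+\phi-\kappa\,\ell(a,\phi)\,k .\tag{5.1}
$$
The second equation defines $a$. The function $\ell=-\phi^2/2+O(4)$ is even in each argument, so it is a function $\hat\ell$ of $a^2/2$ and $V$.

This is a metric deformation. In (2.3), take
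$$
e^-=\sqrt w\,(d\sigma^-+\mathfrak m\,d\sigma^+),\qquad e^+=\sqrt w\,d\sigma^++\tilde{\mathfrak m}\,e^-,
$$
$$
U=\tilde{\mathfrak m}\,t_++\mathfrak m\,t_-+w\theta+(1-\kappa t_-)\,\hat\ell(t_+,\theta).
$$
The potential $U$ has a non-degenerate critical point at $w=1$, with all other variables zero. The matter Lagrangian is $\frac12a(k-\tilde{\mathfrak m}a)-wV$, with $a=\partial_+\phi-\mathfrak mk$. The EOM of $w$, $\tilde{\mathfrak m}$ and $t_-$ give $\theta=V$, $t_+=a^2/2$ and $\mathfrak m=\kappa\ell$, which reproduces (5.1).

To specify $\ell$, we introduce
$$
b=\ell_a,\quad \gamma=\sqrt{1-2\kappa b^2},\quad \hat a=\gamma a,\quad \eta=\ell-ab,\quad \nu=\kappa\eta^2+\tfrac12\hat a^2,\tag{5.2}
$$
$$
W=\frac{\eta_\phi}{\gamma}+\frac{2\kappa\,b\,\ell_\phi\,\eta_a}{\gamma^3},\tag{5.3}
$$
and impose
$$
W^2=q(\eta,\nu):=-2\eta-6c_6\eta^2-2c_3\eta\nu-6c_1\nu^2 .\tag{5.4}
$$
Appendix B constructs an analytic solution which depends analytically on the four parameters. Expanding (5.4) to fourth order gives
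$$
\ell=-\tfrac12\phi^2+\tfrac14\big(c_1a^4+c_3a^2\phi^2+c_6\phi^4\big)+O(6).\tag{5.5}
$$
The quartic part of (5.1) is therefore $F_2(T)$, with $c_2=c_5=0$ and $c_4=\kappa$.

### 5.2 Equations of motion

This subsection does not use (5.4). Set $\Delta=1+\kappa bk$ and $\pi=(b+k/2)/\Delta$. Varying (5.1) gives
$$
\delta\mathcal L=\pi\,\delta(\partial_+\phi)+(\tfrac12a-\kappa\ell\pi)\,\delta k+\ell_\phi(1-\kappa k\pi)\,\delta\phi .
$$
Let a prime denote $\partial_+-\kappa\ell\,\partial_-$, so that $\phi'=a$. Commuting this derivative with $\partial_-$ gives $\Delta\,\partial_-a=k'-\kappa\ell_\phi k^2$. The EOM, $\pi'+(\frac12-\kappa b\pi)\partial_-a=\ell_\phi$, becomes
$$
\gamma^2k'+(1-\tfrac12\kappa k^2)\,b'=\Sigma\,\ell_\phi,\qquad \Sigma=\Delta^2+\tfrac12\kappa\gamma^2k^2 .
$$
In terms of $\zeta=\gamma k/\Delta$ it reads
$$\zeta'=(1+\tfrac12\kappa\zeta^2)\frac{\ell_\phi-b'}{\gamma}=(1+\tfrac12\kappa\zeta^2)\frac{\eta'}{\hat a}.$$
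Define $\mathsf S=\zeta/(1+\frac12\kappa\zeta^2)$ and $\mathsf C=(1-\frac12\kappa\zeta^2)/(1+\frac12\kappa\zeta^2)$. Then
$$
\mathsf S'=\mathsf C\,\eta'/\hat a,\qquad \mathsf C'=-2\kappa\,\mathsf S\,\eta'/\hat a .\tag{5.6}
$$

The Noether current for translations of $\sigma^-$ is the closed form $k\pi\,d\sigma^-+\ell(1+\kappa k\pi)\,d\sigma^+$. Adding $\kappa$ times this form to $d\sigma^-$ defines a coordinate $\tau$,
$$
d\tau=\frac\Sigma\Delta\,(d\sigma^-+\kappa\ell\,d\sigma^+).
$$
In the coordinates $(\sigma^+,\tau)$, the prime is the derivative at fixed $\tau$, and $\phi_\tau=\mathsf S/\gamma$. With $\Gamma=\mathsf C-2\kappa b\,\mathsf S/\gamma$, equation (5.6) gives
$$a_\tau=(\mathsf S/\gamma)'=(\mathsf C\ell_\phi-\Gamma b')/\gamma^2 .$$

Let a dot denote $\partial_\tau+\mu\,(\ )'$, with $\mu=\Gamma b_a/\gamma^2$. This choice removes $a'$ from $\dot a$:
$$
\dot\phi=\frac{\mathsf S}{\gamma}+\frac{a\Gamma b_a}{\gamma^2},\qquad
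\dot a=\frac{\mathsf C\ell_\phi-a\Gamma b_\phi}{\gamma^2},\qquad
\dot b=\frac{\mathsf Sb_\phi}{\gamma}+\frac{\mathsf C\ell_\phi b_a}{\gamma^2}.
$$
Substituting into $\dot\eta=\ell_\phi\dot\phi-a\dot b$ and $\dot{\hat a}=\gamma\dot a-2\kappa ab\,\dot b/\gamma$, we obtain
$$
\dot\eta=\mathsf S\,W,\qquad \dot{\hat a}=\mathsf C\,W .\tag{5.7}
$$

### 5.3 Lax connection and a spin-three current

On the region $a\ne0$, define
$$
n=\frac{(1,\eta,\nu)}{\hat a},\qquad f=\frac W{\hat a},\qquad m=\mathsf S\,(0,1,2\kappa\eta)+\mathsf C\,\big[(0,0,\hat a)-n\big].
$$
Choose a coordinate $y$ with $\dot y=0$. In the coordinates $(y,\tau)$ the dot is $\partial_\tau$, and (5.7) and (5.6) become
$$
n_\tau=fm,\qquad m_y=An,\qquad A=(2\kappa\,\mathsf S\,\eta_y+\mathsf C\,\hat a_y)/\hat a .\tag{5.8}
$$
Hyperbolic vector equations of this general kind were studied in [17].

We need two quadratic forms on $\mathbb R^3$. The first is $g(n,n)=n_0n_2-\kappa n_1^2$, and the second is the homogeneous version of $q$, in which $-2\eta$ becomes $-2n_0n_1$. By construction, $g(n,n)=\frac12$ and $g(n,m)=0$, so that $g(n_y,m)=-A/2$. Condition (5.4) says that $q(n,n)=f^2$. Differentiating, we find
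$$
f_\tau=q(n,m),\qquad f_{y\tau}=q(n_y,m)+Af^2,\qquad n_{y\tau}=f_ym+fAn .\tag{5.9}
$$

Equip $\mathbb C^4$ with the bilinear form $\mathcal G_z=(q-zg)\oplus(-1)$, and let
$$(\mathbf a\wedge\mathbf b)\,\mathbf c=\mathbf a\,\mathcal G_z(\mathbf b,\mathbf c)-\mathbf b\,\mathcal G_z(\mathbf a,\mathbf c).$$
With $\mathbf n=(n,f)$, $\mathbf m=(m,0)$ and $\mathbf k=(0,1)$, the Lax connection is
$$
\mathfrak L(z)=-\frac2z\,\mathbf n\wedge\mathbf n'\,(d\sigma^+-\mu\,d\tau)+\mathbf m\wedge\mathbf k\;d\tau .\tag{5.10}
$$
It is local in $\phi$ and takes values in $\mathfrak{so}(\mathcal G_z)$.

To check flatness, write it as $-\frac2z\mathsf M\,dy+\mathsf K\,d\tau$, with $\mathsf M=\mathbf n\wedge\mathbf n_y$ and $\mathsf K=\mathbf m\wedge\mathbf k$. Equations (5.8) and (5.9) give
$$
\begin{aligned}
\mathsf M_\tau&=f\,\mathbf m\wedge\mathbf n_y-f_\tau\,\mathbf n_y\wedge\mathbf k-f_y\,\mathbf m\wedge\mathbf n+(f_{y\tau}-Af^2)\,\mathbf n\wedge\mathbf k,\\
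[\mathsf M,\mathsf K]&=\mathsf M_\tau+\tfrac12zA\,\mathbf n\wedge\mathbf k,\qquad\qquad \mathsf K_y=A\,\mathbf n\wedge\mathbf k .
\end{aligned}
$$
The curvature $\mathsf K_y+\frac2z(\mathsf M_\tau-[\mathsf M,\mathsf K])$ therefore vanishes for every $z$.

The connection (5.10) is written in a gauge which is singular at $a=0$, so we prove elasticity using a current instead. From (5.9) and $q(n,n_y)=ff_y$, it follows that $f_y^2-q(n_y,n_y)$ is independent of $\tau$. Hence the following one-form is closed:
$$
j=\varrho\,(d\sigma^+-\mu\,d\tau),\qquad
\varrho^2=\frac{W'^2+6c_6\eta'^2+2c_3\eta'\nu'+6c_1\nu'^2}{\hat a^2}.
$$
The functions $W,\eta,\nu$ are even in $a$, and $\phi'=a$. Their primes are therefore divisible by $a$, so $j$ is analytic at the vacuum. Using (5.5),
$$
\varrho=1+3c_1(\partial_+^2\phi)^2+\tfrac12c_3(\partial_+\phi)^2+O(\phi^4).
$$
For $c_1\ne0$, the form $j-d\sigma^+$ is a current of spin three. The model and its $T\bar T$ deformations are then elastic by Lemma 1. The amplitudes are continuous in the parameters, so they also vanish at $c_1=0$.

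### 5.4 The obstruction at six points

Let $F$ be elastic, and let $F'$ be the elastic potential constructed above, with the same coefficients except that $c_2=0$. To sixth order in the fields, (2.4) gives
$$
\mathcal L_F=\mathcal L_0+F(T)+\partial_+\phi\,\partial_-\phi\;F_{t_+}(T)\,F_{t_-}(T)+O(\phi^8).
$$

Terms of different Lorentz weight in $\mathcal A_6^F-\mathcal A_6^{F'}$ must vanish separately. The part of weight zero has three contributions:

- the contact vertex $c_1c_2(\partial_+\phi\,\partial_-\phi)^3$;
- the contact vertices $\phi^6$ and $\phi^2(\partial_+\phi\,\partial_-\phi)^2$, coming from the cubic part of $F-F'$;
- the exchange between $(\partial_+\phi)^4$ and $(\partial_-\phi)^4$.

The exchange is proportional to
$$
c_1c_2\sum_{|I|=3}\frac{\prod_{i\in I}x_i}{\prod_{i\notin I}x_i}\;\frac{p_I^2}{p_I^2-1}.
$$

Take $x_i=\Lambda y_i$ and $x_{3+i}=1/(\Lambda\tilde y_i)$ for $i=1,2,3$, with $\Lambda\to\infty$ and finite non-zero $y_i,\tilde y_i$. Momentum conservation is solved with $\sum y_i$ and $\sum\tilde y_i$ of order $\Lambda^{-2}$.

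For $I=\{1,2,3\}$ and its complement, $p_I^2=O(\Lambda^{-2})$. In all other channels $p_I^2\sim\Lambda^2$, and the prefactor is $O(\Lambda^2)$. The exchange is thus $O(\Lambda^4)$, and so is the second contribution. The first contribution grows as $c_1c_2\Lambda^6$, with a non-zero coefficient. Hence $c_1c_2=0$, which completes the proof of Theorem 2. ∎

### 5.5 Examples

For $\kappa=0$, equation (5.4) is an ordinary differential equation in $\phi$. With $t=a^2/2$ and $\beta^2=-6c_6$, its solution is
$$
\eta=\frac1{\beta^2}\Big[1+c_3t-\sqrt{(1+c_3t)^2+6c_1\beta^2t^2}\;\cosh\beta\phi\Big].
$$
One obtains $\ell$ by dividing the coefficient of $t^i$ by $1-2i$. Three known integrable equations appear when a single coupling is switched on:

- $c_6$ gives the sinh-Gordon or sine-Gordon model.
- $c_1$ gives $\partial_+\partial_-\phi+\phi+c_1\partial_+[(\partial_+\phi)^3]=0$, which is the short pulse equation for $\partial_+\phi$ [18].
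- $c_3$ gives $\partial_+\partial_-\phi+\phi+\frac12c_3\,\phi\,\partial_+(\phi\,\partial_+\phi)=0$, which is the single-cycle pulse equation [19].

For generic parameters the EOM contains both $\partial_+^2\phi$ and $\partial_-^2\phi$. We have not found this general family in the literature. Its Lorentz-invariant members are the $T\bar T$ deformations of sinh-Gordon with an arbitrary real value of $\beta^2$.

## 6 Conformal seeds and changes of coordinates

We now set $V=0$ and allow any smooth interaction function $H(\mathfrak m_+,\mathfrak m_-)$ of [1], as well as the root-$T\bar T$ coupling. As shown there, the deformed EOM are the seed EOM on the on-shell auxiliary metric. Define
$$
\hat e^\pm=d\sigma^\pm+\mathfrak m_\mp d\sigma^\mp,\qquad D_\pm=\frac{\partial_\pm-\mathfrak m_\pm\partial_\mp}{1-\tilde\mu},\qquad t_\pm=\tfrac12G(D_\pm\phi,D_\pm\phi).
$$
Wherever $t_\pm>0$, the local one-forms
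$$
dX^\pm=\sqrt{t_\pm}\;\hat e^\pm\tag{6.1}
$$
are closed on-shell, and $\phi$ solves the flat seed equations in the coordinates $X^\pm$.

To see this, choose local null coordinates with $dy^\pm=k_\pm\hat e^\pm$ and $k_\pm>0$. By Weyl invariance, $\phi$ solves the flat seed equations in $y^\pm$. Its stress tensor in these coordinates is chiral, so $t_\pm=k_\pm^2\,\mathcal T_\pm(y^\pm)$. Hence (6.1) equals $\sqrt{\mathcal T_\pm(y^\pm)}\,dy^\pm$, which is closed and differs from $dy^\pm$ by a conformal transformation. The $X^\pm$ are the familiar Pohlmeyer coordinates [20].

On this region, every local flat connection of the seed therefore pulls back to a local flat connection of the deformed theory. No separate assumption about curved worldsheets is needed. This is consistent with the uniqueness statement of [1], which fixes the Weyl factor to be $(1-\tilde\mu)^{-1}$, and it shows that the statement depends on that choice.

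## 7 Conclusions and outlook

For conformal seeds, every metric deformation is a local change of coordinates. For integrable massive seeds with two different masses or a cubic amplitude, only $T\bar T$ preserves integrability. Theorems 1 and 2 together give the complete list of analytic metric deformations without production or reflection for all affine Toda theories.

Two cases remain open. The first is that of multi-field seeds with equal masses and no three-point amplitude. Lemma 2 shows that their elastic deformations are labelled by at most the six coefficients (2.5), but we have not determined which values occur.

Exceptions to rigidity are to be expected in this class. The two integrable complex sine-Gordon models [21] share the metric $\delta_{ij}/(1-|\phi|^2)$ and have potentials $\frac12M^2|\phi|^2$ and $\frac12M^2|\phi|^2(1-|\phi|^2)$. The second is the deformation of the first by $F=2\theta^2/M^2$.

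The second open case is that of potentials which are not analytic at the vacuum, such as root-$T\bar T$ for multi-field massive seeds. Our amplitude argument does not apply to them. The mass gap is also essential to the argument, since massless integrable models can have non-zero production amplitudes [22].

## A Kinematics

**Production.** Let $\mathsf A=\sum_{j\le n-2}x_j$ and $\mathsf B=\sum_{j\le n-2}x_j^{-1}$. On $Z_n$, the variables $x_{n-1}$ and $x_n$ are the roots of $x^2+\mathsf Ax+\mathsf A/\mathsf B$. Hence any $n-2$ of the variables may be chosen generically.

For $n\ge5$, the discriminant $\mathsf A(\mathsf{AB}-4)/\mathsf B$ has a simple zero along $\mathsf A=0$, so it is not a square. The remaining locus $\mathsf A=\mathsf B=0$ has dimension $n-3$, while every component of $Z_n$ has dimension at least $n-2$. Thus $Z_n$ is irreducible. By scaling, so is each slice of fixed $x_n$.

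On such a slice, $p_I$ is non-constant for every proper non-empty $I\subset\{1,\dots,n-1\}$. For $|I|\le n-3$ its variables are free, and for $|I|=n-2$ we have $p_I=-p_n-p_j$ for some $j$. Similarly, $p_I^2$ is non-constant for $2\le|I|\le n-2$. Finitely many resonance conditions therefore exclude only a proper closed subset of the slice.

Suppose that $\sum\kappa_jx_j^s$ vanishes on $Z_n$, with $s\ge2$. At a generic point its gradient is a combination of the gradients of the two constraints, so $\kappa_jx_j^{s+1}=\alpha x_j^2+\alpha'$ for all $j$, with the same $\alpha$ and $\alpha'$. The determinant with rows $(\kappa_jx_j^{s+1},x_j^2,1)$, for $j=1,2,3$, then vanishes. Since $x_1,x_2,x_3$ are free, this forces $\kappa_1=0$.

**Reflection.** With $r=M'/M\neq1$, the branch $Z_{\rm refl}$ is parametrised by
$$
(x_1,x_2,x_3)=x_4\Big(\xi,\ -\frac{\xi+r}{r\xi+1},\ -\xi\,\frac{\xi+r}{r\xi+1}\Big).
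$$
At fixed $x_4$ all three are non-constant. So are the momenta $p_i+p_j=-p_l-p_4$, where $\{i,j,l\}=\{1,2,3\}$, and their squares.

The singular part of $\sum\kappa_jx_j^s$ at $\xi=-1/r$ comes from $x_2^s(\kappa_2+\kappa_3\xi^s)$. The first factor has a pole of order $s\ge2$, and for $\kappa_3\neq0$ the second has at most a simple zero. The sum therefore does not vanish identically.

## B Existence of the function $\ell$

We solve (5.4) in characteristic coordinates $(\phi,r)$. Regard $\eta,\hat a,W,b$ as unknown functions, with $\gamma$ and $\nu$ defined by (5.2), and impose
$$
\partial_\phi\eta=\gamma W,\qquad \partial_\phi\hat a=2\kappa bW,\qquad \partial_\phi W=\tfrac12\gamma q_\eta+\kappa(\gamma\eta+b\hat a)\,q_\nu,\tag{B.1}
$$
$$
\partial_rb=-\gamma\,\partial_r\eta/\hat a,\qquad b|_{r=0}=0 .\tag{B.2}
$$
At $\phi=0$ we take $W=0$, $\hat a=r$ and $\eta=\eta_0(r)$. Here $\eta_0=O(r^4)$ is the small root of $q(\eta,\kappa\eta^2+r^2/2)=0$. Equations (B.1) preserve $W^2-q$, so $W^2=q$ everywhere.

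Consider the unit ball, in the supremum norm, of holomorphic functions $\partial_rb$ on $|r|<R$, $|\phi|<\delta$ which are even in $r$. For each of them, (B.1) is a system of ordinary differential equations in $\phi$. Its solution has $\eta$ and $W$ even in $r$, and $\hat a$ odd.

At fixed $R$, this solution and its first $r$-derivative differ from their initial values by $O(\delta)$. They depend on $\partial_rb$ with Lipschitz constant $O(\delta)$. In particular, $\hat a/r=1+O(\delta)$.

Since $\partial_r\eta$ is odd in $r$, Schwarz's lemma bounds $|\partial_r\eta/r|$ by $\sup|\partial_r\eta|/R$, and likewise for differences of two solutions. This bound is $O(R^2)+O(\delta)$, where the second constant depends on $R$. For small $R$, and then sufficiently small $\delta$, the right-hand side of (B.2) is therefore a contraction of the ball.

The estimates are locally uniform in the parameters, so the fixed point is analytic in them. By uniqueness, $\eta$, $\hat a$ and $b$ are even in $\phi$.

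Now define $a=\hat a/\gamma$ and $\ell=\eta+ab$, and use $(\phi,a)$ as coordinates. By (B.2), the one-form $d\eta+a\,db$ is proportional to $d\phi$. Hence $\ell_a=b$ and $\ell_\phi=\gamma W+a\,\partial_\phi b|_r$. The second equation in (B.1) then gives
$$
\partial_\phi a|_r=\frac{2\kappa b}{\gamma^2}\big(\gamma W+a\,\partial_\phi b|_r\big)=\frac{2\kappa b\,\ell_\phi}{\gamma^2}.
$$
Consequently, the first equation in (B.1) is exactly (5.3). Thus $\ell$ is an analytic solution of (5.4), even in both arguments, with $\ell=-\phi^2/2+O(4)$.

## References

[1] N. Baglioni, D. Bielli, P. Shah and G. Tartaglino-Mazzucchelli, arXiv:2610.13501.

[2] A. B. Zamolodchikov, hep-th/0401146; F. A. Smirnov and A. B. Zamolodchikov, arXiv:1608.05499; A. Cavaglià, S. Negro, I. M. Szécsényi and R. Tateo, arXiv:1608.05534.

[3] S. Dubovsky, V. Gorbenko and M. Mirbabayi, arXiv:1706.06604; R. Conti, S. Negro and R. Tateo, arXiv:1809.09593.

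[4] R. Conti, L. Iannella, S. Negro and R. Tateo, arXiv:1806.11515; B. Chen, J. Hou and J. Tian, arXiv:2102.01470.

[5] A. J. Tolley, arXiv:1911.06142.

[6] R. Borsato, C. Ferko and A. Sfondrini, arXiv:2209.14274.

[7] C. Ferko and L. Smith, arXiv:2405.05899.

[8] N. Baglioni, B. Hoare and P. Shah, arXiv:2612.07948.

[9] J. Sakamoto, R. Tateo and M. Yamazaki, arXiv:2509.12303.

[10] P. Dorey, hep-th/9810026; B. Gabai, D. Mazáč, A. Shieber, P. Vieira and Y. Zhou, arXiv:1803.03578; P. Dorey and D. Polvara, arXiv:2111.02210; K. Bering, arXiv:2207.13003.

[11] V. Rosenhaus and M. Smolkin, arXiv:1909.02640.

[12] O. Aharony, S. Datta, A. Giveon, Y. Jiang and D. Kutasov, arXiv:1808.02492.

[13] F. A. Berends and W. T. Giele, Nucl. Phys. B 306 (1988) 759; A. A. Rosly and K. G. Selivanov, hep-th/9611101.

[14] M. Marvan, "On zero-curvature representations of partial differential equations", in *Differential Geometry and its Applications* (Opava, 1992).

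[15] S. Parke, Nucl. Phys. B 174 (1980) 166; V. E. Zakharov and E. I. Schulman, Physica D 29 (1988) 283.

[16] A. V. Mikhailov, M. A. Olshanetsky and A. M. Perelomov, Commun. Math. Phys. 79 (1981) 473.

[17] A. G. Meshkov and V. V. Sokolov, Lett. Math. Phys. 104 (2014) 341.

[18] T. Schäfer and C. E. Wayne, Physica D 196 (2004) 90; A. Sakovich and S. Sakovich, J. Phys. Soc. Jpn. 74 (2005) 239.

[19] S. Sakovich, Commun. Nonlinear Sci. Numer. Simul. 39 (2016) 21; A. N. W. Hone, V. Novikov and J. P. Wang, Lett. Math. Phys. 108 (2018) 927.

[20] K. Pohlmeyer, Commun. Math. Phys. 46 (1976) 207.

[21] B. S. Getmanov, JETP Lett. 25 (1977) 119 and Theor. Math. Phys. 48 (1981) 572; I. V. Barashenkov and D. E. Pelinovsky, hep-th/9807045.

[22] B. Hoare, N. Levine and A. A. Tseytlin, arXiv:1812.02549.
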